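\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\X}{{\bf X}}
\newcommand{\p}{{\bf p}}
\begin{document}
\title{Sharp Bounds on Hadron Mass Scaling\\ in Regge Phenomenology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how far hadron masses in hot or dense matter can depart from the
law $M^\ast/M=\gamma\equiv(\alpha'/\alpha'^\ast)^{1/2}$, without assuming that
they scale universally. Hadrons are treated as classical strings with massless
ends, whose action in the medium depends on velocity in an arbitrary stable way.
The leading trajectories stay linear and obey the law exactly. Every state obeys
$(\pi/4)^{1/2}\gamma\le M^\ast/M\le(\pi/2)^{1/2}\gamma$, and both constants are
optimal. Scaling is universal if and only if the medium changes nothing but the
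string tension and the limiting speed. This is the case as soon as two
particular trajectories scale alike. In every other medium the intercepts of
daughter trajectories shift.
\end{abstract}

\section*{}

A hadron immersed in hot or dense matter need not keep its vacuum mass. QCD sum
rules, for example, predict lighter vector mesons in nuclear matter \cite{HL},
while chiral symmetry forbids a shift of order $T^2$ in a gas of massless pions
\cite{DEI}. Brown and Rho \cite{BR} proposed that the masses of light hadrons,
Goldstone bosons apart, all change by a common factor. The bag model behaves in
this way because it has only one scale \cite{Pis}.

Burakovsky \cite{Bur} examined this proposal for hadrons on linear Regge
trajectories $J=\alpha'M^2+\alpha(0)$. He assumed that a common factor exists,
and deduced that
\beq
\frac{M^\ast}{M}=\gamma\equiv\left(\frac{\alpha'}{\alpha'^\ast}\right)^{1/2},
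\qquad \alpha^\ast(0)=\alpha(0), \label{law}
\eeq
where starred quantities refer to the medium. Model arguments led him further to
$\gamma=(\langle G^2\rangle^\ast/\langle G^2\rangle)^{1/4}$, with
$\langle G^2\rangle$ the gluon condensate. He left open whether the assumption
is true. Later calculations concern particular models, such as rotating strings
in a holographic plasma \cite{PSZ}, thermal ladder diagrams in $\lambda\phi^3$
theory \cite{CLZ}, and constituent quarks with prescribed scaling of their
parameters \cite{MKP}. A recent review \cite{Lee} argues that a single factor for
all hadrons should not be expected. We know of no work that bounds the violation
of Eq.~(\ref{law}) or identifies the media in which it holds.

Here we do both, within the string picture that underlies linear trajectories.
Our main result is that in any stable medium, and for every state of the string,
\beq
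\sqrt{\frac{\pi}{4}}\left(\frac{\alpha'}{\alpha'^\ast}\right)^{1/2}
\le\frac{M^\ast}{M}\le
\sqrt{\frac{\pi}{2}}\left(\frac{\alpha'}{\alpha'^\ast}\right)^{1/2},
\label{main}
\eeq
where $\alpha'^\ast$ is the slope of the leading meson trajectory. The constants,
$0.886$ and $1.253$, cannot be improved. The effect of the medium is not assumed
to be small.

We take a hadron to be a thin classical string $\X(s,t)$ with massless ends, a
description suited to large quantum numbers. The medium is homogeneous,
isotropic and at rest. We neglect widths, as in \cite{Bur}, and keep the leading
order in gradients, so that the Lagrangian density depends only on $\X'$ and
$\dot\X$. Reparametrization invariance makes this density homogeneous of degree
one in $\X'$, and lets $\dot\X$ enter only through its part $\dot\X_\perp$ normal
to the string. With rotational invariance, the most general Lagrangian is then
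\beq
L=-\int ds\,|\X'|\,W(v),\qquad v=|\dot\X_\perp|, \label{L}
\eeq
with $W$ an even function. In vacuum, boosts fix $W=\sigma\sqrt{1-v^2}$ and
$\alpha'=1/(2\pi\sigma)$. In a medium they impose no such restriction. Other
generalized string actions have been studied, with a position-dependent tension
\cite{BBG} or a general measure of worldsheet area \cite{SW}.

Stability requires the momentum per unit length, $-dW/dv$, to increase with $v$.
We also require $W$ to fall to zero at a limiting speed $c$, which is the speed
of a free end. The plane region
\beq
K=\{(v,w):\ |v|\le c,\ |w|\le W(v)\} \label{K}
\eeq
is then convex and symmetric about both axes. By a {\it stable medium} we mean
any such $K$ whose boundary is smooth and has positive curvature. We write $|K|$
for its area and $\sigma^\ast=W(0)$ for the static tension. We call the medium
{\it elliptic} if $K$ is an ellipse, that is, if
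\beq
W=\sigma^\ast\sqrt{1-v^2/c^2}. \label{ell}
\eeq

The momentum density $\p$ obeys $\p\cdot\X'=0$, whatever $W$ is. The Legendre
transform of (\ref{L}) is
\beq
H^\ast=\int ds\;h(|\p|,|\X'|),\qquad h(a,b)=\max_{(v,w)\in K}(av+bw). \label{H}
\eeq
Thus $h$ is the support function of $K$. It is even in each argument and
nondecreasing in $|a|$ and $|b|$. In vacuum, $h=(a^2+\sigma^2b^2)^{1/2}$ and we
write $H$ for the Hamiltonian. The mass is the value of the Hamiltonian at zero
total momentum. In the gauge $\dot\X\cdot\X'=0$, the equations of motion are
\beq
\dot\X=v\,\frac{\p}{|\p|},\qquad
\dot\p=\left(w\,\frac{\X'}{|\X'|}\right)',\qquad
(v,w)=\nabla h(|\p|,|\X'|), \label{eom}
\eeq
with $w=0$ at a free end. They give
$\dot h=vw\,[\p\cdot\X'/(|\p||\X'|)]'=0$. We may therefore choose $s$ so that
$h=1$ and $0\le s\le M^\ast$.

Consider first motions in a plane. Let ${\bf e}=(\cos\psi,\sin\psi)$ and
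${\bf n}=(-\sin\psi,\cos\psi)$, and put $\X'=b\,{\bf e}$, $\p=a\,{\bf n}$, where
$a$ and $b$ may have either sign. The point $(a,b)$ lies on the boundary of the
polar body $K^\circ=\{h\le1\}$. The point $(v,w)=\nabla h(a,b)$ lies on the
boundary of $K$, and $av+bw=1$. Each of these two vectors is normal to the curve
traced by the other. So we can parametrize the curves clockwise by $\chi$ and
$\xi$, with
\beq
(dv,dw)=(b,-a)\,d\chi,\qquad (da,db)=(w,-v)\,d\xi. \label{par}
\eeq
Then $d\chi=w\,dv-v\,dw$ and $d\xi=b\,da-a\,db$ are twice the areas swept out, and
a full circuit increases $\chi$ by $2|K|$ and $\xi$ by $2|K^\circ|$. Since the
curvature is positive, $\rho(\chi)=d\xi/d\chi$ is smooth and positive. We put
$\chi=0$ at $(v,w)=(-c,0)$, so that the upper half of the boundary is
$0\le\chi\le|K|$. The components of (\ref{eom}) along ${\bf e}$ and ${\bf n}$ give
$v'=b\dot\psi$, $w'=-a\dot\psi$, $\dot a=w\psi'$ and $\dot b=-v\psi'$. By
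(\ref{par}) these reduce to
\beq
\chi'=\dot\psi,\qquad \dot\xi=\psi'. \label{planar}
\eeq

One solution is $\chi=\omega s$, $\psi=\omega t$. It is the rotating straight
string $\X=v(\chi)\,{\bf e}/\omega$, with ends at $\chi=0$ and $\chi=|K|$. Its mass
and spin are
\beq
M^\ast=\frac{|K|}{\omega},\qquad
J=\frac{1}{\omega^2}\int_0^{|K|}va\,d\chi
=\frac{1}{\omega^2}\int_{-c}^{c}W\,dv=\frac{|K|}{2\omega^2}, \label{rot}
\eeq
so that $M^{\ast2}=2|K|J$.

No open string of the same spin is lighter. To see this, take any state in three
dimensions with zero total momentum, and define
\[
{\bf Y}(s)=\int_0^s\p\,ds,\qquad y=|{\bf Y}|,\qquad l(s)=\int_0^s|\X'|\,ds.
\]
Since ${\bf Y}$ vanishes at both ends, integration by parts gives
$|{\bf J}|=|\int{\bf Y}\times d\X|\le\int y\,dl$. The two curves $(l(s),\pm y(s))$
therefore enclose an area $S\ge2|{\bf J}|$. We now use Wulff's inequality
\cite{Wulff}: a plane region of area $S$, with outward unit normal $\nu$,
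satisfies $\Lambda^2\ge4|K|S$, where $\Lambda$ is the integral of $h(\nu)$ along
its boundary. Here $|y'|\le|\p|$, so
$\Lambda\le2\int h(|y'|,l')\,ds\le2M^\ast$. It follows that
$M^{\ast2}\ge2|K||{\bf J}|$, with equality for (\ref{rot}).

Hence {\it in every stable medium the leading trajectory of the open string is
exactly linear, with}
\beq
\frac{1}{\alpha'^\ast}=2|K|=8\int_0^cW(v)\,dv,\qquad
\gamma^2=\frac{|K|}{\pi\sigma}. \label{slope}
\eeq
This covers mesons and quark--diquark baryons. Each half of the solution carries
half of the mass and spin in (\ref{rot}). Three halves joined at $120^\circ$ form
a Y-shaped baryon, and four form a folded closed string, that is, a glueball.
With $k$ halves one has $M^{\ast2}=k|K|J$. All these states therefore obey
$M^\ast/M=\gamma$ at fixed spin.

We turn to arbitrary states, for which we must say which state in the medium is
compared with a given state in vacuum. The phase space is the same in both cases.
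We identify states through the dilatation
\beq
D:\quad \X\to\kappa\X,\quad \p\to\p/\kappa,\qquad
\kappa^2=c\,\sigma/\sigma^\ast. \label{D}
\eeq
This map is canonical. It preserves the constraint, the spin, the vanishing of
the total momentum and every action integral.

Let $\hat K$ be $K$ drawn in the coordinates $(v/c,\,w/\sigma^\ast)$. Let $\hat h$
be its support function and $A=|K|/(c\sigma^\ast)$ its area. Then
$h(a,b)=\hat h(ca,\sigma^\ast b)$, and
\beq
H^\ast\circ D=\gamma_L\int ds\;\hat h(|\p|,\sigma|\X'|),\qquad
\gamma_L^2\equiv\frac{c\,\sigma^\ast}{\sigma}=\frac{\pi}{A}\,\gamma^2.
\label{HD}
\eeq
The vacuum Hamiltonian is the same integral with $\hat h$ replaced by the
Euclidean norm. It remains to bound $d=\hat h(u_1,u_2)$ for a unit vector with
$u_1,u_2\ge0$. The body $\hat K$ contains the points $(\pm1,0)$ and $(0,\pm1)$ and
lies in the square $[-1,1]^2$. In particular $2\le A\le4$ and
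$d\ge\max(u_1,u_2)$.

For the upper bound, let $(x_1,x_2)$ be a point of $\hat K$ in the first quadrant.
The triangles with vertices $0,(1,0),(x_1,x_2)$ and $0,(x_1,x_2),(0,1)$ lie in
$\hat K$ and have areas $x_2/2$ and $x_1/2$. Hence
$A\ge2(x_1+x_2)\ge2(x_1^2+x_2^2)$, which gives $d^2\le A/2$.

For the lower bound, $d\ge1$ gives $d^2\ge A/4$ at once. If $d<1$, then $u_1$ and
$u_2$ are both positive and $m=u_1+u_2>1$. The supporting line
$u_1x_1+u_2x_2=d$ cuts from the square $[0,1]^2$ a corner with legs $(m-d)/u_1$ and
$(m-d)/u_2$. Both legs are at most $1$, because $d\ge\max(u_1,u_2)$. The interior
of this corner lies outside $\hat K$, and $2u_1u_2=m^2-1$. Therefore
\[
\frac A4\le1-\frac{(m-d)^2}{m^2-1}=d^2-\frac{(md-1)^2}{m^2-1}\le d^2.
\]

We have shown that $A/4\le d^2\le A/2$. Inserting this in (\ref{HD}), we find
that {\it on the whole phase space, for open, closed and branched strings alike,}
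\beq
\sqrt{\pi/4}\;\gamma\,H\ \le\ H^\ast\circ D\ \le\ \sqrt{\pi/2}\;\gamma\,H.
\label{point}
\eeq
This is the precise meaning of (\ref{main}). The numbers $4/\pi$ and $\pi/2$ are
familiar as the extreme area ratios between a symmetric convex figure and its
best inscribed and circumscribed ellipses \cite{Ball}. For (\ref{point}) we
needed a single ellipse shape that gives both.

Because (\ref{point}) holds pointwise, it needs no solution of the equations of
motion, and it passes to any mass defined by a minimum or min--max principle. For
instance, suppose that both theories are truncated to finitely many modes and
quantized, in the variables matched by $D$, by the same linear rule that preserves
inequalities, such as anti-Wick ordering. Then (\ref{main}) holds level by level.

To see that the constants are optimal, consider the longitudinal oscillation of
an open string, known in vacuum from \cite{BBHP}. Let $\Delta$ be a triangular
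wave of slope $\pm1$ and period $2M^\ast$, and let
$\Delta_\pm=\Delta(c\sigma^\ast t\pm s)$. For a fixed unit vector ${\bf e}$, put
\beq
\X=\frac{\Delta_++\Delta_-}{2\sigma^\ast}\,{\bf e},\qquad \p=\dot\X/c^2.
\label{yoyo}
\eeq
Almost everywhere $(|\p|,|\X'|)$ equals $(1/c,0)$ or $(0,1/\sigma^\ast)$. At these
points $h=1$, and $\nabla h$ equals $(c,0)$ or $(0,\sigma^\ast)$, for every $K$.
Equations (\ref{eom}) thus become $\dot\X=c^2\p$ and $\dot\p=\sigma^{\ast2}\X''$,
which (\ref{yoyo}) solves in the sense of distributions, with free ends. The
period is $2M^\ast/(c\sigma^\ast)$. The quantity $\p\cdot\dot\X$ equals $1$ on half
of the $(s,t)$ rectangle and $0$ on the rest. The action variable
$I=(2\pi)^{-1}\oint dt\int ds\,\p\cdot\dot\X$ therefore satisfies
$M^{\ast2}=2\pi c\sigma^\ast I$. At fixed $I$,
\beq
\frac{M^\ast}{M}=\gamma_L=\sqrt{\frac{\pi}{A}}\;\gamma. \label{gL}
\eeq
This compares exact motions with equal quantum number, so it does not depend on
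the choice (\ref{D}).

Now take $\hat h\propto(a^2+\delta b^2)^{1/2}+(\delta a^2+b^2)^{1/2}$. This
describes a sum of two ellipses, which is a stable medium for every $\delta>0$. As
$\delta\to0$ it tends to the square, with $A=4$. Its polar body, also a stable
medium, tends to the rhombus, with $A=2$. By (\ref{gL}), {\it both constants in
(\ref{main}) are approached by exact motions.} Lowering $c$ reduces all
propagation speeds in proportion and leaves $A$ unchanged, so the constants stay
optimal if one also demands subluminal propagation.

We next ask when the scaling is exactly universal. In an elliptic medium $\hat K$
is the unit disc, and (\ref{HD}) becomes
\beq
H^\ast\circ D=\gamma H,\qquad \gamma^2=c\,\sigma^\ast/\sigma. \label{exact}
\eeq
The two theories then differ only in the unit of energy, and both relations
(\ref{law}) hold for all states.

For the converse we use a second solution of (\ref{planar}), namely
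$\psi=2\pi s/M^\ast$, $\xi=2\pi t/M^\ast$. It is the pulsating circle
$\X=-(M^\ast b/2\pi)\,{\bf n}$, which describes radially excited spinless
glueballs. During one period $(a,b)$ runs once around $K^\circ$, so
\beq
I=-\frac{M^{\ast2}}{4\pi^2}\oint a\,db=\frac{|K^\circ|}{4\pi^2}\,M^{\ast2}.
\label{circle}
\eeq
This trajectory is also linear. In vacuum $|K^\circ|=\pi/\sigma$, so at fixed $I$
its masses scale by a factor $\gamma_C$ with $\gamma_C^2=\pi/(\sigma|K^\circ|)$.
Comparison with (\ref{slope}) gives
\beq
\frac{\gamma_C^2}{\gamma^2}=\frac{\pi^2}{|K|\,|K^\circ|}. \label{vol}
\eeq
The denominator is the volume product of convex geometry. (A different link
between this product and periodic orbits was found in \cite{AKO}.) For a plane
convex body symmetric about the origin,
\beq
8\le|K|\,|K^\circ|\le\pi^2. \label{BS}
\eeq
The left side is Mahler's inequality \cite{Mah}, with equality for
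parallelograms. The right side is the Blaschke--Santal\'o inequality, with
equality only for ellipses \cite{Sch}. Therefore
\beq
1\le\frac{\gamma_C}{\gamma}\le\frac{\pi}{\sqrt8}\approx1.11. \label{gC}
\eeq
The upper value is approached by the media used after (\ref{gL}). The lower value
is attained only if $K$ is an ellipse, which by its symmetry has the form
(\ref{ell}).

Hence {\it the scaling is universal if and only if the medium is elliptic.
Moreover, if the pulsating and the rotating strings scale by the same factor,
then all states do.} In any other medium the pulsating states are heavier than
(\ref{law}) predicts.

It remains to examine the constancy of the intercepts. Daughter trajectories arise
from vibrations of the rotating string. In vacuum their frequencies in the
rotating frame are $n\omega$, $n\ge2$, both in the plane of rotation and
perpendicular to it \cite{BSt,Zahn}. In the medium we write them as
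$\lambda^\parallel_n\omega$ and $\lambda^\perp_n\omega$. In the harmonic
approximation, a mode with $N$ quanta adds $\lambda\omega N$ to the energy at
fixed $J$. The sign is positive because (\ref{rot}) minimizes the energy. Since
$\omega=1/(2\alpha'^\ast M^\ast)$, at large $J$ we have
\beq
\alpha'^\ast M^{\ast2}=J-\alpha^\ast(0)+\sum_{n\ge2}
\left(\lambda^\parallel_nN^\parallel_n+\lambda^\perp_nN^\perp_n\right).
\label{daughters}
\eeq
We do not compute the common constant $\alpha^\ast(0)$, which is a quantum effect
(see \cite{HS} for the vacuum). The $\lambda$'s are the distances from the leading
intercept to those of the daughters. The intercepts can all keep their vacuum
values only if every $\lambda_n$ equals $n$.

For vibrations in the plane, put $\chi=\omega s+f$ and $\psi=\omega t+g$ in
(\ref{planar}). To first order $f'=\dot g$ and $\rho\dot f=g'$, with $f=0$ at the
ends. Taking $f\propto e^{i\lambda\omega t}$ and now writing $\chi$ for $\omega s$,
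we obtain
\beq
-\frac{d^2f}{d\chi^2}=\lambda^2\rho(\chi)f,\qquad f(0)=f(|K|)=0. \label{inplane}
\eeq
By (\ref{par}), $f=w$ is a solution with $\lambda=1$. It has no interior node, so
$\lambda_1^\parallel=1$. This mode is the motion of the hadron as a whole. The
standard asymptotics for a regular Sturm--Liouville problem give
$\lambda^\parallel_n/n\to\pi/\ell$, where $\ell=\int_0^{|K|}\sqrt\rho\,d\chi$. Since
$\int_0^{|K|}\rho\,d\chi=|K^\circ|$, the Cauchy--Schwarz inequality gives
$\ell^2\le|K||K^\circ|$. (Together with (\ref{BS}), this is the known bound on
centro-affine arc length \cite{Lut}.) By (\ref{vol}),
\beq
\lim_{n\to\infty}\frac{\lambda_n^\parallel}{n}\ \ge\ \frac{\gamma_C}{\gamma}\ \ge\ 1.
\label{weyl}
\eeq
Thus {\it in every stable medium that is not elliptic, all sufficiently high
planar daughters move away from the leading trajectory, by an amount that grows
linearly with $n$.} Constant intercepts are equivalent to universal scaling.

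Under one more condition, a single daughter is enough to decide. Suppose that
$W^2$ is a concave function of $v^2$. This happens whenever
$W=\min_\zeta[F_1(\zeta)-v^2F_2(\zeta)]^{1/2}$, where $\zeta$ is an internal
variable that adjusts to the motion, such as the depth of a holographic string.
Indeed, $W^2$ is then a minimum of linear functions of $v^2$.

A small displacement $z$ out of the plane does not change $|\p|$ or $|\X'|$ to
first order. Equations (\ref{eom}) give $\dot z=(v/a)p_z$ and
$\dot p_z=[(w/b)z']'$, or
\beq
-\frac{d}{d\chi}\left(\frac wb\,\frac{dz}{d\chi}\right)=\lambda^2\,\frac av\,z,
\qquad \frac{dz}{d\chi}=0\ \ \mbox{at}\ \ \chi=0,\,|K|. \label{outplane}
\eeq
By (\ref{par}), $v$ and $a$ have a common simple zero at the midpoint, and $w$ and
$b$ have common simple zeros at the ends. Both coefficients are therefore smooth
and positive. The lowest modes are the translation $z=1$, with
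$\lambda_0^\perp=0$, and the tilt $z=v$, with $\lambda_1^\perp=1$.

Introduce $d\tau=(ab/vw)^{1/2}d\chi$, with $\tau=0$ at the end $\chi=0$ and
$\tau=\tau_0$ at the midpoint. Using $dW/dv=-a/b$, Eq.~(\ref{outplane}) becomes
\beq
(Zz_\tau)_\tau+\lambda^2Zz=0,\qquad Z^2=\frac{wa}{bv}=-\frac{d(W^2)}{d(v^2)}.
\label{Z}
\eeq
Concavity means that $q=-Z_\tau/(2Z)\ge0$ on $[0,\tau_0]$, and $q$ vanishes
identically only in an elliptic medium. We now adapt the Pr\"ufer argument used
for eigenvalue ratios in \cite{AB}. The substitution $z=R\cos\theta$,
$z_\tau=-\lambda R\sin\theta$ gives
\beq
\theta_\tau=\lambda+q\sin2\theta,\qquad \theta(0)=0. \label{pruefer}
\eeq
The value $\theta(\tau_0;\lambda)$ increases strictly with $\lambda$. The modes are
even or odd about the midpoint, so $\lambda_n^\perp$ is fixed by
$\theta(\tau_0;\lambda_n^\perp)=n\pi/2$.

Let $\theta_1$ be the solution for $\lambda=1$. It corresponds to $z=-v$, which is
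positive and decreasing on $(0,\tau_0)$. Hence $0<\theta_1<\pi/2$ there, and
$\theta_1(\tau_0)=\pi/2$. The function $\Theta=n\theta_1$ satisfies
\[
\Theta_\tau-n-q\sin2\Theta=q\,(n\sin2\theta_1-\sin2n\theta_1).
\]
For $n\ge2$ the bracket is strictly positive on $(0,\tau_0)$. Comparison with
(\ref{pruefer}) at $\lambda=n$ gives $\theta(\tau_0;n)\le\Theta(\tau_0)=n\pi/2$, with
strict inequality unless $q\equiv0$. If $W^2$ is convex in $v^2$, then $q\le0$ and
the comparison is reversed. Hence, for all $n\ge2$,
\beq
\lambda_n^\perp\ge n\quad(W^2\ \mbox{concave in}\ v^2),\qquad
\lambda_n^\perp\le n\quad(W^2\ \mbox{convex in}\ v^2), \label{perp}
\eeq
and {\it in either class, equality for a single $n\ge2$ forces the medium to be
elliptic.}

Finally, we return to the gluon condensate. The bag model \cite{JT} and the other
argument used in \cite{Bur} concern a Lorentz invariant background, in which the
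slope and the static tension carry the same information. In a medium they do not,
since (\ref{slope}) and $2\le A\le4$ give only
\beq
4c\,\sigma^\ast\le\frac{1}{\alpha'^\ast}\le8c\,\sigma^\ast. \label{tension}
\eeq
Suppose we accept, as a model input, that
$\sigma^\ast/\sigma=(\langle G^2\rangle^\ast/\langle G^2\rangle)^{1/2}$. Then
(\ref{HD}) gives
\beq
\gamma=\left(\frac{Ac}{\pi}\right)^{1/2}
\left(\frac{\langle G^2\rangle^\ast}{\langle G^2\rangle}\right)^{1/4}. \label{cond}
\eeq
For the fourth-root law to hold for all states, the scaling must be universal.
The medium is then elliptic, so $A=\pi$, and (\ref{cond}) requires $c=1$. With this
input, the fourth-root law is exact only when the string action in the medium is
Lorentz invariant.

\section*{Concluding remarks}

For strings in a stable medium, the law $M^\ast/M=(\alpha'/\alpha'^\ast)^{1/2}$
needs no assumption of universality. It is exact on the leading trajectories, and
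it holds for every state within the optimal factors $0.886$ and $1.253$. Four
properties are equivalent: universal scaling, equal scaling of the rotating and
pulsating strings, unchanged spacing of the daughter intercepts, and the elliptic
form (\ref{ell}) of the action.

These results concern the classical string (\ref{L}) and are not theorems of QCD.
They leave out widths, quark masses and higher gradients, and so they make no
quantitative claim about the lowest states, such as the pion, the $\rho$ or the
nucleon. Within this framework the medium enters only through the function
$W(v)$. Computing it for a pion gas or for nuclear matter would show where in the
range (\ref{main}) the excited hadrons lie.

\end{document}
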